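\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Em}[1]{\textbf{#1}}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Norms of convolution powers in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill

\noindent{\bf ABSTRACT:}\\[2ex]
We find the possible orders of magnitude of the convolution powers of a
finitely supported complex function on $\Z^d$.  Once the exponential rate is
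divided out, the supremum of the $n$th power lies between two constant
multiples of $n^{-\mu}(\log n)^b$ for all $n\ge2$, with $\mu$ rational and $b$
a nonnegative integer.  Every such law with $\mu>0$ occurs.  This answers a
question of Randles and Saloff-Coste, who had settled the case $d=1$.  A law of
the same kind holds for each $\ell^p$ norm and for matrix-valued functions,
hence for every translation-invariant quantum walk of finite range.  No
nondegeneracy is assumed.  The proof takes from~\cite{BBBP} the use of the
space-time generating function near the unit torus, and replaces the curvature
hypotheses made there by o-minimality.
\vfill
\end{titlepage}

\section{Introduction}

\subsection{Overview}

Let $\phi:\Z^d\to\C$ have finite support and let $\phi^{(n)}$ be its $n$th
convolution power.  When $\phi$ is a probability distribution, the local
central limit theorem gives the size of $\phi^{(n)}$.  Signed and complex
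$\phi$ arise in data smoothing and as finite difference schemes, and
matrix-valued $\phi$ describe quantum walks.  In these settings damping and
cancellation compete, and even the order of magnitude of $\phi^{(n)}$ is hard
to predict.

One dimension is well understood.  Normalize $\phi$ so that its Fourier
transform has maximum modulus~1.  The $\ell^1$ norm of $\phi^{(n)}$ is then
comparable to a rational power of $n$, by work going back to
Thom\'ee~\cite{Tho} and Hedstrom~\cite{Hed}; see~\cite{DS} for a survey.
Randles and Saloff-Coste~\cite{RS15} proved that if the support has more than
one point, then $\|\phi^{(n)}\|_\infty$ is comparable to $n^{-1/m}$ for an
integer $m\ge2$.

The decay of $\|\phi^{(n)}\|_\infty$ on $\Z^d$ is Question~(i) of~\cite{RS17}.
It is answered there when every point at which the Fourier transform has
modulus~1 is of \emph{positive homogeneous type}.  This means that, apart from
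a drift, the logarithm of the transform begins with a weighted homogeneous
polynomial whose real part is negative definite.  The authors point out that
this is not the final result and that a complete theory is lacking.  Later
work allows certain purely imaginary leading terms~\cite{BR,Ran}, or obtains
much finer estimates for a restricted class of functions~\cite{ARV}.  Sharp
rates have also been computed for individual models such as the lattice
Klein--Gordon equation~\cite{CI,YZ}.  We know of no earlier theorem showing,
for general $\phi$, that a decay exponent exists.

The difficulty is uniformity.  Each value $\phi^{(n)}(r)$ is an oscillating
integral with a complex phase depending on the velocity $r/n$, and a norm
involves all velocities at once.  For real analytic phases in two variables,
estimates are stable under perturbation~\cite{Kar}.  In three variables they
are not~\cite{Var}, so one cannot expect to succeed by treating each phase
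separately.  In this paper we treat all of them together, and answer the
question with no hypothesis on $\phi$ or $d$.

\subsection{Methods}

We start from the analysis of quantum walks by Baryshnikov, Brady, Bressler and
Pemantle~\cite{BBBP}.  They encode the walk in the space-time generating
function $(I-zA)^{-1}$, where $A$ is the Fourier transform of one step.  When
the space variables lie on the unit torus, there are no poles with $|z|<1$.
The contour in Cauchy's formula can therefore be moved up to the unit torus,
and the amplitudes at each velocity are read off from the singularities found
there.  Their last step is a residue computation followed by stationary phase.
It requires nonzero curvature and only mild singularities of the pole variety.

We keep the generating function and the velocity parameter, but stop the
contour at distance $1/n$ from the unit torus and integrate out the space
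variables first.  By a theorem of Comte, Lion and Rolin~\cite{CLR}, in the
form given by Cluckers and Miller~\cite{CM11}, the result is a polynomial in
subanalytic functions and their logarithms.  This holds however singular the
pole variety may be.  Such a function changes monotonicity a bounded number of
times on each circle, which gives an upper bound for its coefficients.

This way of bounding an integral is not ours.  LeVeque and
Trefethen~\cite{LT} used it for rational functions in their proof of the
Kreiss matrix theorem.  Basu, Guo, Zhang and Zorin-Kranich~\cite{BGZZ} used
o-minimality in the same way to bound oscillating integrals by volumes of
sublevel sets, and applied this to $L^p$ questions.  Parametric oscillating
integrals of subanalytic functions are also studied in~\cite{CCMRS}.  The main
new step here is a matching lower bound valid at \emph{every} time.  We show
that the contributions of different singularities cannot keep cancelling when
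the time is shifted by a bounded amount and the velocity moves along a
suitable curve.

\subsection{Results}

Write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.
Constants may depend on the data and on $p$, but not on time or velocity.  Call
a pair $(a,b)$ of functions on $[1,\infty]$ a \Em{rational law} if there is a
finite set $\mathcal E\subset\Q^2$ such that, for every $p$,
\begin{equation}\label{eq:law}
a(p)=\max_{(\lambda,\lambda')\in\mathcal E}
  \Bigl(\lambda+\frac{\lambda'}p\Bigr),\qquad
b(p)\in\Bigl\{i+\frac jp : i,j\in\Z_{\ge0}\Bigr\}.
\end{equation}
In particular, at $p=1$ and $p=\infty$ the number $a(p)$ is rational and
$b(p)$ is a nonnegative integer.

Let $\phi$ be a scalar or matrix-valued function on $\Z^d$ that is finitely
supported or decays exponentially.  Let $\rho$ be the largest spectral radius
of its Fourier transform, and suppose that $\rho>0$.  Theorem~\ref{th:main}
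provides a rational law such that, for each $p\in[1,\infty]$,
\begin{equation}\label{eq:main}
\|\phi^{(n)}\|_p\asymp\rho^n\,n^{a(p)}(\log n)^{b(p)}\qquad(n\ge2).
\end{equation}
The case $p=\infty$ extends the theorem of~\cite{RS15} to all dimensions.  The
case $p=1$ gives the growth of a difference scheme in the maximum norm.
Logarithms cannot be left out of~\eqref{eq:main} even for $p=\infty$, as
Corollary~\ref{cor:scalar} shows.  Corners of $a$ and fractional values of $b$
occur already for the powers of a Blaschke factor, at $p=4$~\cite{SZ}.

The exponents are identified in~\eqref{eq:formula} through the size of the
generating function near the unit circle.  We do not give a closed formula for
them in terms of the values of $\phi$.

\subsection{Summary}

The paper makes two contributions.
\begin{enumerate}
\item Theorem~\ref{th:main} proves~\eqref{eq:main}, and
Corollary~\ref{cor:scalar} lists exactly which decay laws occur for scalar
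$\phi$.  Theorems~\ref{th:walk} and~\ref{th:fourier} are the analogues
of~\eqref{eq:main} for quantum walks and for Fourier transforms of subanalytic
measures.
\item Theorem~\ref{th:transfer} is a two-sided transfer theorem, from a
generating function with parameters to the $L^p$ norms of its coefficients.
It needs no classification of singularities.
\end{enumerate}
Section~\ref{sec:prelim} constructs the generating function, states the results
we quote, and proves two lemmas on oscillating integrals.
Section~\ref{sec:gf} proves the transfer theorem.  Section~\ref{sec:app}
contains the applications.

\subsection{Table of notation}

\begin{tabular}{lll}
Notation & Meaning & Location\\ \hline
$(a,b)$ & a rational law & Equation~\eqref{eq:law}\\
$A,B$ & symbols of the step and of the initial state & Section~\ref{ss:conv}\\
$\rho$ & largest spectral radius of $A$ & Section~\ref{ss:conv}\\
$\psi_n$ & state at time $n$ & Section~\ref{ss:conv}\\
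$c_n(v)$ & amplitude at velocity $v$ & Equation~\eqref{eq:cn}\\
$V$ & domain of velocities & Proposition~\ref{pr:interp}\\
$F_j$ & generating function of $n^jc_n$ & Equation~\eqref{eq:Fj}\\
$\|\cdot\|_{p,N}$ & $L^p$ norm for the measure $N\,d\theta$ & Section~\ref{ss:osc}\\
$\Gamma(N,\omega)$ & curves that carry the $L^p$ norm & Proposition~\ref{pr:norms}\\
$\Phi_j$ & $F_j$ rescaled on the circle $|z|=e^{-1/N}$ & Equation~\eqref{eq:Phi}\\
$W(N)$ & $L^p$ norm of $\Phi_k$ & Equation~\eqref{eq:W}\\
$h_j,\ h_*,\ h^*$ & suprema over the circle & Equation~\eqref{eq:h}
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Convolution powers}\label{ss:conv}

Let $\phi$ and $\psi_0$ be functions on $\Z^d$ with values in the complex
$q\times q$ and $q\times q'$ matrices respectively.  Matrices carry the
Hilbert--Schmidt norm $|\cdot|$.  We assume that both functions \Em{decay
exponentially}, that is, are $O(e^{-\epsilon|r|})$ for some $\epsilon>0$.
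Equivalently, their symbols
$$A(\xi):=\sum_r\phi(r)e^{ir\cdot\xi},\qquad
  B(\xi):=\sum_r\psi_0(r)e^{ir\cdot\xi}$$
are real analytic.  The state $\psi_n:=\phi^{(n)}*\psi_0$ has symbol $A^nB$,
and Young's inequality gives
\begin{equation}\label{eq:young}
\|\psi_{n+1}\|_p\le\|\phi\|_1\|\psi_n\|_p .
\end{equation}
Let $\rho$ be the maximum over $\xi\in\R^d$ of the spectral radius of
$A(\xi)$.  In this subsection we assume
\begin{equation}\label{eq:hyp}
\rho\le1\qquad\text{and}\qquad\inf_n\|\psi_n\|_1>0 .
\end{equation}

To let the velocity vary continuously, we interpolate between lattice points.
Put
$$\chi(\xi):=\prod_{j=1}^d\frac1{2\pi}\Bigl(1-\frac{|\xi_j|}{2\pi}\Bigr)_+,
\qquad
\Lambda(x):=\int\chi(\xi)e^{-ix\cdot\xi}\,d\xi
=\prod_{j=1}^d\Bigl(\frac{\sin\pi x_j}{\pi x_j}\Bigr)^2 .$$
Then $\Lambda\ge0$, $\Lambda(0)=1$, and $\sum_{r\in\Z^d}\Lambda(u+r)=1$ for
every $u$.  Define
\begin{equation}\label{eq:cn}
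c_n(v):=\sum_r\psi_n(r)\Lambda(nv-r)
=\int\chi(\xi)\bigl(e^{-iv\cdot\xi}A(\xi)\bigr)^nB(\xi)\,d\xi .
\end{equation}

\begin{pr}\label{pr:interp}
Under~\eqref{eq:hyp} there is a bounded open cube $V\subset\R^d$ such that,
for each $p\in[1,\infty]$ and all large $n$,
$$\|\psi_n\|_p\asymp n^{d/p}\,\|c_n\|_{L^p(V)} .$$
\end{pr}

\begin{proof}
For $u\in[-\frac12,\frac12]^d$, the sequence $r\mapsto c_n((r+u)/n)$ is the
convolution of $\psi_n$ with the probability vector $\Lambda(u+\cdot)$.  Its
$\ell^p$ norm is therefore at most $\|\psi_n\|_p$.  Taking the $L^p$ norm in
$u$ gives $n^{d/p}\|c_n\|_{L^p(\R^d)}\le\|\psi_n\|_p$.

The norm $\sum_r|\phi(r)|e^{\epsilon|r|}$ is submultiplicative, and finite for
small $\epsilon$.  Hence there is an $R$ such that the $\ell^1$ norm of
$\psi_n$ outside $Q_n:=[-Rn,Rn]^d$ is $O(e^{-n})$.  By~\eqref{eq:hyp} it follows
that $\|\psi_n\|_p\ge\|\psi_n\|_\infty\gtrsim n^{-d}$, and so
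$\|\psi_n\|_{\ell^p(Q_n)}\ge\frac23\|\psi_n\|_p$ for large $n$.  For $u$ in a
fixed neighborhood of $0$ we have $\Lambda(u)\ge\frac34$, and then
$$\|\psi_n*\Lambda(u+\cdot)\|_{\ell^p(Q_n)}
\ge\tfrac34\|\psi_n\|_{\ell^p(Q_n)}-\tfrac14\|\psi_n\|_p
\ge\tfrac14\|\psi_n\|_p .$$
Taking the $L^p$ norm over these $u$ gives the reverse inequality with
$V=(-R-1,R+1)^d$.
\end{proof}

The condition $\rho\le1$ plays the part of torality in~\cite{BBBP}: the matrix
$I-zA(\xi)$ is invertible for $|z|<1$ and real $\xi$.  Cauchy's estimates give
$\limsup_n\sup_\xi|A(\xi)^n|^{1/n}\le1$.  We may therefore sum under the
integral sign to obtain, for $|z|<1$,
\begin{equation}\label{eq:GF}
\sum_{n\ge0}c_n(v)z^n
=\int\chi(\xi)\bigl(I-ze^{-iv\cdot\xi}A(\xi)\bigr)^{-1}B(\xi)\,d\xi .
\end{equation}

\subsection{Subanalytic geometry}\label{ss:sub}

\Em{Subanalytic} will always mean globally subanalytic, that is, definable in
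the real field with all restricted analytic functions.  Semialgebraic functions
are subanalytic, and so is the restriction to a compact cube of a function
analytic near that cube.  The class is closed under arithmetic operations and
composition.  A function on a subanalytic set is \Em{constructible} if it is a
polynomial in subanalytic functions and logarithms of positive subanalytic
functions.

Throughout, $E$ is a finite-dimensional complex inner product space.  These
terms apply to $E$-valued functions through their real coordinates.  We quote
three results.

\begin{thm}[integration; {\cite{CLR}, \cite[Theorem~1.3]{CM11}}]\label{th:int}
Let $X$ be subanalytic and let $f$ be constructible on $X\times\R^m$.  If
$f(x,\cdot)$ is integrable for every $x\in X$, then
$x\mapsto\int f(x,\xi)\,d\xi$ is constructible.
\end{thm}

The second is Hironaka's rectilinearization theorem in its form for functions;
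see~\cite[Theorem~2.7]{Par} and~\cite[Theorem~1.5]{CM13}.

\begin{thm}[rectilinearization]\label{th:rect}
Let $f_1,\dots,f_m$ be subanalytic functions on a bounded open subanalytic set
$X\subset\R^D$.  There are finitely many injective, analytic, subanalytic maps
$\pi:(0,1)^D\to X$ whose images cover $X$ up to a subanalytic set of dimension
less than $D$, and which have the following property.  The Jacobian determinant
of $\pi$, and each $f_j\circ\pi$ that is not identically zero, has the form
$y^\alpha u(y)$.  Here $\alpha\in\Z^D$ and $u$ is a unit, that is, an analytic
function without zeros on a neighborhood of $[0,1]^D$.
\end{thm}

The third is the o-minimality of the structure $\R_{\rm an,exp}$, obtained by
adjoining the exponential function~\cite{DM}.  \Em{Definable} will mean
definable, with parameters, in this structure.  Constructible functions are
definable.  So are compositions and derivatives of definable functions, and
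their suprema over some of the variables.  We use two standard consequences of
o-minimality~\cite{Dri}.
\begin{itemize}
\item[(O1)] The members of a definable family of subsets of $\R$ are unions of
a bounded number of points and intervals.
\item[(O2)] A definable real function on $(N_0,\infty)$ is eventually $C^1$
and monotone.  In particular, it has a limit in $[-\infty,\infty]$.
\end{itemize}

Let $V$ be a bounded open subanalytic set.  Call a sequence of bounded
continuous functions $c_n:V\to E$ \Em{admissible} if
$\limsup_n(\sup_V|c_n|)^{1/n}\le1$ and, for each integer $j\ge1$, the function
\begin{equation}\label{eq:Fj}
F_j(z,v):=\sum_{n\ge1}n^jc_n(v)z^n
\end{equation}
is constructible on $\{|z|<1\}\times V$.

\begin{pr}\label{pr:adm}
Under~\eqref{eq:hyp}, the sequence~\eqref{eq:cn} is admissible on the cube $V$
of Proposition~\ref{pr:interp}.
\end{pr}

\begin{proof}
Continuity and the growth condition follow from~\eqref{eq:cn}.  We obtain $F_j$
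by applying $(z\,\partial/\partial z)^j$ under the integral sign
in~\eqref{eq:GF}.  On the support of $\chi$, and for $v\in V$, the functions
$A$, $B$ and $e^{-iv\cdot\xi}$ are subanalytic.  The entries of the integrand
are rational functions of these, of $z$, and of the semialgebraic function
$\chi$.  For fixed $(z,v)$ the integrand is continuous with compact support.
Theorem~\ref{th:int} now applies.
\end{proof}

\subsection{Oscillating integrals}\label{ss:osc}

For a $2\pi$-periodic function $f$, let $\|f\|_{p,N}$ be its $L^p$ norm on
$[0,2\pi]$ with respect to $N\,d\theta$.  Call an interval \Em{simple} for an
$E$-valued function if each real coordinate of the function is monotone and
does not change sign there.

\begin{lem}\label{lem:mono}
Let $f$ be a real continuous function for which the compact interval $I$ is
simple.  For $n>0$ and $p\in[1,\infty]$,
$$\Bigl|n\int_If(\theta)e^{-in\theta}\,d\theta\Bigr|
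\le4\pi\,\|f\|_{L^p(I,\,n\,d\theta)} .$$
\end{lem}

\begin{proof}
By symmetry we may suppose that $f$ is nonnegative and nonincreasing.  Cut $I$
at the zeros of $\cos n\theta$.  The integrals of $f\cos n\theta$ over the
successive pieces alternate in sign, and from the second piece on they do not
increase in modulus.  Their sum is therefore bounded in modulus by the integral
of $f$ over the first two pieces.  These have total measure at most $2\pi$ for
$n\,d\theta$, so H\"older's inequality bounds
$|n\int_If\cos n\theta\,d\theta|$ by $2\pi\|f\|_{L^p(I,\,n\,d\theta)}$.  The
sine is treated in the same way.
\end{proof}

Suppose that $f$ ranges over a definable family of $E$-valued $C^1$ functions
on $[0,2\pi]$.  Apply~(O1) to the sets where a coordinate of $f$ or $f'$ is
positive, or negative.  This splits $[0,2\pi]$ into a bounded number of simple
intervals.  Hence, uniformly over the family,
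\begin{equation}\label{eq:tame}
\int_0^{2\pi}|f'|\,d\theta\lesssim\sup|f|,\qquad
\Bigl|n\int_0^{2\pi}fe^{-in\theta}\,d\theta\Bigr|\lesssim\|f\|_{p,n}.
\end{equation}

The next lemma is the source of our lower bounds.

\begin{lem}[no persistent cancellation]\label{lem:cancel}
Let $g(N,\theta)$ be an $E$-valued function that is $2\pi$-periodic and $C^1$
in $\theta$, and definable on $(N_0,\infty)\times[0,2\pi]$.  For $m\in\Z$ put
$$\hat g(N,m):=N\int_0^{2\pi}g(N,\theta)e^{-im\theta}\,d\theta .$$
Suppose that there are $c,C>0$ such that, for all $N>N_0$,
\begin{enumerate}
\item[(i)] $c\le\sup_\theta|g|\le1$, \quad $|\partial_\theta g|\le N$, \quad and
$\|g(N,\cdot)\|_{1,N}\le C$;
\item[(ii)] $\hat g(N,m)=0$ for $m<0$.
\end{enumerate}
Then there is an integer $J$ such that, for every $p\in[1,\infty)$,
\begin{equation}\label{eq:cancel}
\liminf_{n\to\infty}\ \sum_{l=0}^{J-1}\int_{1/J}^{J}
\bigl|\hat g(n/s,\,n+l)\bigr|^p\,ds>0 .
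\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: profiles.}  Take the splitting into simple intervals described
above.  For large $N$ the number of endpoints is constant, and each endpoint is
a definable function of $N$.  Call two endpoints equivalent if their distance
on the circle $\R/2\pi\Z$ is $O(1/N)$.  For inequivalent endpoints, $N$ times
the distance tends to infinity, by~(O2).  Choose representatives
$\theta_1(N),\dots,\theta_r(N)$ of the classes.  After subtracting $2\pi$ where
necessary, they converge to limits $\theta_j^\infty\in[0,2\pi)$.

By~(O2) the limits
$$g_j(t):=\lim_{N\to\infty}g\bigl(N,\theta_j(N)+t/N\bigr)$$
exist for all $t\in\R$.  The functions on the right are 1-Lipschitz in $t$, so
the convergence is locally uniform.  By Fatou's lemma $g_j\in L^1(\R)$.  Its
Fourier transform $\hat g_j(s):=\int g_j(t)e^{-ist}\,dt$ is thus bounded and
uniformly continuous.

Fix a large $R$.  For large $N$, the arcs of radius $2R/N$ about the
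$\theta_j(N)$ are disjoint, and every point outside them is at distance at
least $R/N$ from all endpoints.  The modulus of each coordinate of $g$ is
monotone on a simple interval.  The bound on $\|g\|_{1,N}$ therefore gives
$|g|=O(1/R)$ outside the arcs, with a constant independent of $R$.  For $R$
large the supremum of $|g|$ is then attained within the arcs, so some $g_j$ is
not identically zero.

By Lemma~\ref{lem:mono} with $p=\infty$, the complement of the arcs contributes
$O(N/(mR))$ to $\hat g(N,m)$ when $m>0$.  On the arcs substitute
$\theta=\theta_j(N)+t/N$.  Letting $N$ and then $R$ tend to infinity, we obtain
\begin{equation}\label{eq:profile}
\hat g(N,m)=\sum_{j=1}^re^{-im\theta_j(N)}\,\hat g_j(m/N)+o(1),
\end{equation}
uniformly for $m/N$ in compact subsets of $(0,\infty)$.

\emph{Step 2: orthogonality.}  Suppose for now that some $\hat g_j$ is not
identically zero on $(0,\infty)$.  Choose a compact interval
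$I\subset(0,\infty)$ with $\Delta:=\sum_j\int_I|\hat g_j|^2\,ds>0$.  For fixed
$l$, equation~\eqref{eq:profile} gives, uniformly for $s\in I$,
$$\hat g(n/s,n+l)=\sum_j e^{-in\theta_j(n/s)}\,e^{-il\theta_j^\infty}\,
\hat g_j(s)+o(1).$$
Take the squared modulus, integrate over $I$, and average over $0\le l<J$.
The diagonal terms give $\Delta$.  A cross term with
$\theta_j^\infty\ne\theta_{j'}^\infty$ is $O(1/J)$, uniformly in $n$, by summing
a geometric series in $l$.

For each remaining cross term, $\delta:=\theta_j-\theta_{j'}$ satisfies
$\delta(N)\to0$ and $N|\delta(N)|\to\infty$.  By~(O2), $N^2\delta'(N)$ is
eventually monotone.  If it were bounded, integration from $N$ to $\infty$
would give $\delta(N)=O(1/N)$.  So it tends to $\pm\infty$.  Now
$$\frac{d}{ds}\,n\delta(n/s)=-N^2\delta'(N)\qquad\text{at }N=n/s .$$
The phase $n\delta(n/s)$ thus has a monotone derivative whose modulus tends to
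infinity uniformly on $I$.  By van der Corput's lemma, the integral of
$e^{-in\delta(n/s)}$ over any subinterval of $I$ tends to zero.  Approximation
by step functions shows that the same holds for its integral against a
continuous function.  Hence this cross term tends to zero.

Choose $J$ so that $I\subset[1/J,J]$ and the $O(1/J)$ terms total less than
$\Delta/2$.  This proves~\eqref{eq:cancel} for $p=2$.  The case $p>2$ follows
from H\"older's inequality, and the case $p<2$ from $|\hat g|\le C$.

\emph{Step 3: positive frequencies.}  If every $\hat g_j$ vanished on
$(0,\infty)$, then some $\hat g_j$ would be nonzero somewhere on
$(-\infty,0)$.  Steps 1 and 2 used only~(i), so they would apply to the
coordinatewise conjugate $\bar g$.  This would produce nonzero coefficients
$\hat g(N,m)$ with $m<0$, contrary to~(ii).
\end{proof}

\section{Results on constructible generating functions}\label{sec:gf}

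We first find the size of the $L^p$ norm of a constructible function that
depends on a large parameter.  We then pass from generating functions to their
coefficients.

\subsection{Norms of a constructible family}

The method of this subsection is a familiar one; compare the study of $L^p$
classes in~\cite{CM13}.  We give the details because we need the curves in
part~(ii).

\begin{pr}\label{pr:norms}
Let $Y\subset\R^{D-1}$ be bounded, open and subanalytic.  Let
$g:(1,\infty)\times Y\to E$ be continuous, constructible, and bounded on
$(1,N_1]\times Y$ for each $N_1$.  Suppose that $g(N,\cdot)\not\equiv0$ for all
large $N$.  Then there is a rational law $(a,b)$ such that the following hold
for each $p\in[1,\infty]$, with $w(N):=N^{a(p)}(\log N)^{b(p)}$.
\begin{enumerate}
\item[(i)] $\|g(N,\cdot)\|_{L^p(Y)}\asymp w(N)$ for large $N$.
\item[(ii)] There are a nonempty open box $\Omega\subset\R^{D-1}$ and a
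definable map $\Gamma:(N_0,\infty)\times\Omega\to Y$ such that each
$\Gamma(N,\cdot)$ is a diffeomorphism onto an open subset of $Y$.  If
$\Jac(N,\omega)$ denotes the modulus of its Jacobian determinant, then for
almost every $\omega$ the ratio
$$|g(N,\Gamma(N,\omega))|\,\Jac(N,\omega)^{1/p}\big/\,w(N)$$
has a finite positive limit as $N\to\infty$.
\end{enumerate}
\end{pr}

\begin{proof}
\emph{Step 1: charts.}  Regard $g$ as a function of $(t,x)\in(0,1)\times Y$,
where $t=1/N$.  Apply Theorem~\ref{th:rect} to $t$ and to the subanalytic
functions from which $g$ is built.  The uncovered set meets all but finitely
many slices $\{t\}\times Y$ in a null set.  Since $g$ is continuous, this set
affects none of the norms for large $N$.

We refine the charts.  About any point of $[0,1]^D$, divide the cube into
orthants, and translate and reflect the coordinates so that the point is the
origin and the orthant is positive.  Each of our functions is still zero or a
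monomial times a unit.  In particular $t=y^\kappa u(y)$, and
$\kappa\in\Z_{\ge0}^D$ because $t$ is bounded.  If $\kappa=0$ the chart plays no
role for large $N$.  Otherwise, absorb $u$ into a coordinate $y_i$ with
$\kappa_i>0$.  Then restrict to a box $(0,\epsilon)^D$, with $\epsilon<1/e$ so
small that all the power series involved converge absolutely on its closure.
By compactness, finitely many such charts suffice.

Write $L_i:=-\log y_i$ and $T:=\log N$.  In each chart we now have
\begin{equation}\label{eq:chart}
T=\kappa\cdot L,\qquad dT\,dx=y^\nu u(y)\,dL,\qquad
g=\sum_{\alpha,\gamma}g_{\alpha\gamma}\,y^\alpha L^\gamma .
\end{equation}
Here $\nu\in\Z^D$, $u$ is a positive unit, $\gamma$ ranges over a finite subset
of $\Z_{\ge0}^D$, and $\alpha\in\Z^D$ is bounded below.  If $\kappa_{i_0}>0$,
the slice on which $T$ is fixed has coordinates $(L_i)_{i\ne i_0}$, and on it
\begin{equation}\label{eq:slice}
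dx=\kappa_{i_0}^{-1}\,y^\nu u(y)\prod_{i\ne i_0}dL_i .
\end{equation}

A series of the form in~\eqref{eq:chart} with a nonzero coefficient is not the
zero function.  In one variable this is seen from the leading term, and the
general case follows by induction.  Discard the charts where $g\equiv0$ or
$\kappa=0$; by hypothesis at least one chart remains.  Call $(\alpha,\gamma)$ a
\emph{term} if $g_{\alpha\gamma}\ne0$, and let $\underline\alpha_i$ be the
least value of $\alpha_i$ among the terms of the chart.

If $\kappa_i=0$, then $N$ stays fixed as $y_i\to0$ with the other coordinates
fixed.  Since $Y$ has finite volume and $g$ is bounded for bounded $N$, every
term satisfies
\begin{equation}\label{eq:kappa0}
\kappa_i=0\quad\Longrightarrow\quad
\nu_i>0,\quad\alpha_i\ge0,\quad\text{and }\gamma_i=0\text{ if }\alpha_i=0 .
\end{equation}

\emph{Step 2: the law and the upper bound.}  Define
$$a=a(p):=\max\Bigl(-\frac{\underline\alpha_i+\nu_i/p}{\kappa_i}\Bigr),$$
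the maximum being over all charts and all $i$ with $\kappa_i>0$.  For a term
$(\alpha,\gamma)$ put
$$e_i:=\alpha_i+\nu_i/p+a\kappa_i,\qquad
S(\alpha):=\{i:\kappa_i>0,\ e_i=0\}.$$
All $e_i$ are nonnegative, $\alpha_i=\underline\alpha_i$ for $i\in S(\alpha)$,
and $S(\alpha)$ is nonempty for some term.  Let $b=b(p)$ be the maximum of
\begin{equation}\label{eq:b}
\sum_{i\in S(\alpha)}\gamma_i+\frac{|S(\alpha)|-1}p
\end{equation}
over all terms of all charts with $S(\alpha)\ne\emptyset$.  Then $(a,b)$ is a
rational law.

For each $\gamma$, the set of $\alpha$ with $g_{\alpha\gamma}\ne0$ has finitely
many minimal elements in the coordinatewise order (Dickson's lemma).  By
absolute convergence, $|g|$ is at most a constant times a sum of
$y^\alpha L^\gamma$ over finitely many terms.  For one such term,
$$y^{\alpha+\nu/p}L^\gamma=N^a\prod_ie^{-e_iL_i}L_i^{\gamma_i}.$$
By~\eqref{eq:kappa0}, each factor with $i\notin S(\alpha)$ is bounded and lies
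in $L^p([1,\infty),dL_i)$.  For $i\in S(\alpha)$ we have $1\le L_i\le T$.  If
$S(\alpha)\ne\emptyset$, use~\eqref{eq:slice} with $i_0\in S(\alpha)$.  The
$L^p$ norm of the term is then at most a constant times $N^a$ times $T$ to the
power~\eqref{eq:b}.  If $S(\alpha)=\emptyset$, any $i_0$ with $\kappa_{i_0}>0$
gives the bound $O(N^a)$.  Thus $\|g(N,\cdot)\|_{L^p(Y)}\lesssim w(N)$.

\emph{Step 3: the curves.}  Fix a chart and a term $(\alpha,\gamma)$ at
which~\eqref{eq:b} is maximal.  Put $S:=S(\alpha)$ and
$m:=\sum_{i\in S}\gamma_i$, and choose $i_0\in S$.  The parameter is
$$\omega=\bigl((\sigma_i)_{i\in S\setminus\{i_0\}},\ (L_i)_{i\notin S}\bigr).$$
It ranges over a bounded open box $\Omega$ whose closure lies in the region
where $\sigma_i>0$, $\sum\kappa_i\sigma_i<1$ and $L_i>\log(1/\epsilon)$.  Set
$L_i:=\sigma_iT$ for $i\in S\setminus\{i_0\}$, and determine $L_{i_0}$ from
$\kappa\cdot L=T$.  Then $L_{i_0}/T$ tends, uniformly on $\Omega$, to the
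positive number $\sigma_{i_0}$ for which $\sum_{i\in S}\kappa_i\sigma_i=1$.  For
large $N$ this gives a point of the chart, and we let $\Gamma(N,\omega)$ be its
image in $Y$.  The map $\Gamma$ is definable and injective in $\omega$, and
by~\eqref{eq:slice},
$$\Jac(N,\omega)=\kappa_{i_0}^{-1}\,y^\nu u(y)\,T^{|S|-1}.$$

Fix $\omega$.  The coordinates $y_i$ with $i\in S$ are exponentially small in
$T$, and the others are constant.  Hence
$$g=\Bigl(\prod_{i\in S}y_i^{\alpha_i}\Bigr)\bigl(Q+o(1)\bigr),$$
where $Q$ collects the terms $(\alpha',\gamma')$ with $\alpha'_i=\alpha_i$ for
all $i\in S$.  It is a polynomial in $(L_i)_{i\in S}$ whose coefficients are
analytic in the other $L_i$.  These terms have $S(\alpha')\supseteq S$, so the
maximality of~\eqref{eq:b} shows that $Q$ has degree exactly $m$.

It follows that $Q/T^m$ tends to the homogeneous part of $Q$ of degree $m$,
evaluated at $(\sigma_i)_{i\in S}$.  A nonzero homogeneous polynomial cannot
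vanish identically on the hyperplane $\sum\kappa_i\sigma_i=1$.  The limit is
therefore a nonzero analytic function of $\omega$, and it vanishes only on a
null set.  Finally, since $e_i=0$ on $S$,
$$\prod_{i\in S}y_i^{\alpha_i+\nu_i/p}=\prod_{i\in S}y_i^{-a\kappa_i}
=N^a\prod_{i\notin S}y_i^{a\kappa_i}.$$
The last three displays prove~(ii).  The lower bound in~(i) follows at once
for $p=\infty$, and by Fatou's lemma for $p<\infty$.
\end{proof}

\subsection{From the generating function to its coefficients}

Let $(c_n)$ be admissible on $V$.  For real $N>1$ and integers $j\ge1$ define
\begin{equation}\label{eq:Phi}
\Phi_j(N,\theta,v):=\frac{F_j(e^{-1/N+i\theta},v)}{N^{j+1}}
=\frac1N\sum_{m\ge1}\Bigl(\frac mN\Bigr)^je^{-m/N}e^{im\theta}c_m(v).
\end{equation}
On $(1,\infty)\times[0,2\pi]\times V$ this function is continuous and
constructible, and it is bounded for bounded $N$.  For $n\ge1$,
\begin{equation}\label{eq:cauchy}
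\partial_\theta\Phi_j=iN\Phi_{j+1},\qquad
N\int_0^{2\pi}\Phi_je^{-in\theta}\,d\theta
=2\pi\Bigl(\frac nN\Bigr)^je^{-n/N}c_n(v).
\end{equation}

\begin{thm}[transfer]\label{th:transfer}
Let $(c_n)$ be admissible on $V$, and suppose that
$\limsup_nn^\beta\|c_n\|_{L^1(V)}>0$ for some $\beta\ge0$.  Fix an integer
$k\ge\beta+3$, and for $p\in[1,\infty]$ put
\begin{equation}\label{eq:W}
W(N):=N^{1/p}\,\|\Phi_k(N,\cdot,\cdot)\|_{L^p((0,2\pi)\times V)} .
\end{equation}
There is a rational law $(a,b)$, and for each $p$ an integer $J$, such that for
all large $n$,
$$\sum_{l=0}^{J-1}\|c_{n+l}\|_{L^p(V)}\asymp W(n)\asymp
n^{a(p)}(\log n)^{b(p)} .$$
\end{thm}

\begin{unremark}
The example $c_n=1+(-1)^n$ shows that the sum over $l$ is needed in this
generality.
\end{unremark}

\begin{proof}
Apply Proposition~\ref{pr:norms} to $\Phi_k$ on $Y=(0,2\pi)\times V$.  This is
allowed because some $c_m$ with $m\ge1$ is not identically zero.  After adding
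$1/p$ to the first exponent, we have a rational law $(a,b)$ with
$$W(N)\asymp w(N):=N^{a(p)}(\log N)^{b(p)}$$
for large $N$.  Fix $p$, write $a=a(p)$ and $b=b(p)$, and put
$M(n):=\|c_n\|_{L^p(V)}$.

\emph{Step 1: the upper bound.}  Take $N=n$ in~\eqref{eq:cauchy} and
apply~\eqref{eq:tame}.  This gives
$|c_n(v)|\lesssim\|\Phi_k(n,\cdot,v)\|_{p,n}$, uniformly in $v$.  Hence
$M(n)\lesssim W(n)$ for $n\ge2$, and
\begin{equation}\label{eq:upper}
M(m)\lesssim m^a\log^b(m+1)\qquad(m\ge1).
\end{equation}
This is the required upper bound, for any $J$.  Since $V$ is bounded,
\eqref{eq:upper} and the hypothesis force $a\ge-\beta$.

\emph{Step 2: suprema over the circle.}  Introduce the definable functions
\begin{equation}\label{eq:h}
h_j(N,v):=\sup_\theta|\Phi_j(N,\theta,v)|,\qquad
h_*:=\max(h_{k-1},h_k),\qquad h^*:=\max_{k-2\le j\le k+1}h_j .
\end{equation}
For $j\ge k-2$ we have $j+a\ge1$.  So~\eqref{eq:Phi}, Minkowski's inequality
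and~\eqref{eq:upper} give, for $N\ge2$,
$$\|h_j(N,\cdot)\|_{L^p(V)}\lesssim
\frac{N^a}{N}\sum_{m\ge1}\Bigl(\frac mN\Bigr)^{j+a}e^{-m/N}\log^b(m+1)
\lesssim w(N).$$
Thus
\begin{equation}\label{eq:hstar}
\|h^*(N,\cdot)\|_{L^p(V)}\lesssim w(N).
\end{equation}
By~\eqref{eq:cauchy} and~\eqref{eq:tame}, for $j\in\{k-1,k\}$,
\begin{equation}\label{eq:L1}
\|\Phi_j(N,\cdot,v)\|_{1,N}
=\int_0^{2\pi}|\partial_\theta\Phi_{j-1}|\,d\theta\lesssim h_{j-1}(N,v).
\end{equation}
An $L^p$ norm is at most the larger of the $L^1$ and $L^\infty$ norms, so
\begin{equation}\label{eq:Lp}
\|\Phi_k(N,\cdot,v)\|_{p,N}\lesssim h_*(N,v).
\end{equation}

\emph{Step 3: good curves.}  Call a definable curve $N\mapsto v(N)\in V$
\emph{good} if, along it, $h_*>0$ and $h^*\lesssim h_*$ for large $N$.  On a
good curve,~(O1) shows that eventually $h_*=h_j$ for a fixed $j\in\{k-1,k\}$.
The function
$$g(N,\theta):=\Phi_j(N,\theta,v(N))\big/h^*(N,v(N))$$
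then satisfies hypothesis~(i) of Lemma~\ref{lem:cancel},
by~\eqref{eq:cauchy} and~\eqref{eq:L1}.  It satisfies hypothesis~(ii)
by~\eqref{eq:Phi}.  Moreover
$|\hat g(N,m)|\lesssim|c_m(v(N))|/h_*(N,v(N))$ by~\eqref{eq:cauchy}.  So every
good curve admits a $J$ such that, for all $p'\in[1,\infty)$,
\begin{equation}\label{eq:good}
\liminf_{n\to\infty}\ \sum_{l=0}^{J-1}\int_{1/J}^J
\left(\frac{|c_{n+l}(v(n/s))|}{h_*(n/s,\,v(n/s))}\right)^{p'}ds>0 .
\end{equation}
This remains true if $J$ is increased.

\emph{Step 4: the lower bound for $p=\infty$.}  Let $v(N,\omega)$ denote the
$V$-component of the map $\Gamma$ from Proposition~\ref{pr:norms}(ii).  For
some $\omega$ we have $h_*\ge h_k\gtrsim w(N)$ along the curve
$v(\cdot,\omega)$.  The function $h^*$ is continuous, so~\eqref{eq:hstar}
bounds it at every point, and the curve is good.  Now use~\eqref{eq:good} with
$p'=1$.  The numerator is at most $M(n+l)$, and the denominator is
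$\gtrsim w(n/s)\asymp w(n)$.  Hence $\sum_{l<J}M(n+l)\gtrsim w(n)$.

\emph{Step 5: the lower bound for $p<\infty$.}  With $v(N,\omega)$ defined in
the same way, put
$$P(N,\omega):=N\,|\Phi_k(N,\Gamma(N,\omega))|^p\,\Jac(N,\omega)\big/w(N)^p .$$
For almost every $\omega$ this has a finite positive limit, and then
$h_*(N,v(N,\omega))>0$ for large $N$.  For any Borel function $f\ge0$ on $V$, a
change of variables and~\eqref{eq:Lp} give
\begin{equation}\label{eq:key}
\begin{split}
w(N)^p\int_\Omega f(v(N,\omega))P(N,\omega)\,d\omega
&\le\int_Vf(v)\,\|\Phi_k(N,\cdot,v)\|_{p,N}^p\,dv\\
&\lesssim\int_Vf(v)\,h_*(N,v)^p\,dv ,
\end{split}
\end{equation}
with a constant independent of $f$ and $N$.  We use this twice, each time
setting $f=0$ where $h_*=0$.

First take $f=(h^*/h_*)^p$.  By~\eqref{eq:hstar}, the integral over $\Omega$
in~\eqref{eq:key} stays bounded as $N\to\infty$.  By Fatou's lemma, $h^*/h_*$
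has finite lower limit along $v(\cdot,\omega)$ for almost every $\omega$.
By~(O2) this lower limit is a limit.  So almost all the curves
$v(\cdot,\omega)$ are good.  There are countably many choices of $J$, so one of
them makes~\eqref{eq:good}, with $p'=p$, hold for a set of $\omega$ of positive
measure.

Next take $N=n/s$ and $f=(|c_{n+l}|/h_*)^p$.  The right side of~\eqref{eq:key}
is $O(M(n+l)^p)$.  Sum over $l<J$ and integrate over $s\in[1/J,J]$.  Writing
$v=v(n/s,\omega)$, we get
$$\frac1{w(n)^p}\sum_{l=0}^{J-1}M(n+l)^p\gtrsim
\int_\Omega\ \sum_{l=0}^{J-1}\int_{1/J}^J
\left(\frac{|c_{n+l}(v)|}{h_*(n/s,v)}\right)^pP(n/s,\omega)\,ds\,d\omega .$$
For almost every $\omega$, the factor $P(n/s,\omega)$ tends to a positive limit
uniformly in $s$.  By~\eqref{eq:good} and Fatou's lemma, the right side has
positive lower limit as $n\to\infty$.  This completes the proof.
\end{proof}

\section{Application to convolution powers and quantum walks}\label{sec:app}

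Let $\phi$ and $\psi_0$ be as in Section~\ref{ss:conv}, and
assume~\eqref{eq:hyp}.  By Propositions~\ref{pr:interp} and~\ref{pr:adm},
Theorem~\ref{th:transfer} applies to the sequence~\eqref{eq:cn} with $\beta=d$
and $k=d+3$.  By~\eqref{eq:young},
$\sum_{l<J}\|\psi_{n+l}\|_p\asymp\|\psi_n\|_p$.  Adding $d/p$ to the first
exponent of the law, we obtain a rational law $(a,b)$ such that, for each $p$
and all large $n$,
\begin{equation}\label{eq:formula}
\|\psi_n\|_p\asymp
n^{\frac{d+1}p-d-4}\,
\bigl\|F_{d+3}(e^{-1/n+i\theta},v)\bigr\|_{L^p((0,2\pi)\times V)}
\asymp n^{a(p)}(\log n)^{b(p)} .
\end{equation}
The two outer quantities are finite and positive for every $n\ge2$.  They are
therefore comparable on that whole range.

\subsection{Convolution powers}

\begin{thm}\label{th:main}
Let $\phi$ be an exponentially decaying function from $\Z^d$ to the complex
$q\times q$ matrices, with $\rho>0$.  There is a rational law $(a,b)$ such
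that, for each $p\in[1,\infty]$,
$$\|\phi^{(n)}\|_p\asymp\rho^n\,n^{a(p)}(\log n)^{b(p)}\qquad(n\ge2).$$
\end{thm}

\begin{proof}
Dividing $\phi$ by $\rho$, we may assume $\rho=1$.  Take $B=I$, so that
$\psi_n=\phi^{(n)}$.  At a point $\xi$ where $A(\xi)$ has an eigenvalue of
modulus~1, we have $\|\phi^{(n)}\|_1\ge|A(\xi)^n|\ge1$.  Thus~\eqref{eq:hyp}
holds, and~\eqref{eq:formula} gives the result.
\end{proof}

The next statement answers Question~(i) of~\cite{RS17} for finitely supported
functions.

\begin{cor}\label{cor:scalar}
Let $\phi:\Z^d\to\C$ have finite support with more than one point, and let
$\rho=\max|A|$.  There are a rational number $\mu>0$ and an integer $b\ge0$
such that
$$\|\phi^{(n)}\|_\infty\asymp\rho^n\,n^{-\mu}(\log n)^b\qquad(n\ge2).$$
Conversely, every such pair $(\mu,b)$ occurs for some $d$ and $\phi$.
\end{cor}

\begin{proof}
Normalize so that $\rho=1$.  In view of Theorem~\ref{th:main}, the first
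assertion needs only $\mu>0$.  If $|A|\equiv1$, then $A$ is a unit in the ring
of Laurent polynomials and so is a monomial, which we have excluded.  By
analyticity, $|A|<1$ almost everywhere.  Hence
$$\|\phi^{(n)}\|_\infty\le(2\pi)^{-d}\int_{[-\pi,\pi]^d}|A|^n\,d\xi
\longrightarrow0 .$$
Since $b\ge0$, this forces $\mu>0$.

For the converse, write $\mu=j/(2m)$ with positive integers $j$ and $m$, and
consider the trigonometric polynomial
$$A_b(\xi):=1-\prod_{i=1}^{b+1}\sin^{2m}(\xi_i/2).$$
It takes values in $[0,1]$, so the largest Fourier coefficient of $A_b^n$ is
its mean.  For $0<\epsilon<1/2$, the subset of $[-\pi,\pi]^{b+1}$ where
$\prod|\sin(\xi_i/2)|\le\epsilon$ has volume
$\asymp\epsilon\log^b(1/\epsilon)$.  The mean is therefore
$\asymp n^{-1/(2m)}(\log n)^b$.  Multiplying $A_b$ by $j-1$ copies of $A_0$ in
new variables gives the pair $(\mu,b)$.
\end{proof}

\begin{unremark}
In Theorem~\ref{th:main}, exponential decay cannot be weakened to decay faster
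than every power.  The smooth symbol $1-\exp(-1/\sin^2(\xi/2))$ gives
$\|\phi^{(n)}\|_\infty=\phi^{(n)}(0)\asymp(\log n)^{-1/2}$.
\end{unremark}

\subsection{Quantum walks}

A translation-invariant quantum walk is the case in which every $A(\xi)$ is
unitary.  For the walks of~\cite{BBBP}, $A$ is a diagonal matrix of monomials
times a constant unitary matrix.  The asymptotics obtained there exclude the
velocities at which the curvature vanishes.  The next theorem takes all
velocities into account, in any dimension.

\begin{thm}\label{th:walk}
Let $\phi$ decay exponentially and have unitary symbol, and let
$\psi_0:\Z^d\to\C^q$ be nonzero and exponentially decaying.  There is a
rational law $(a,b)$ such that, for each $p\in[1,\infty]$,
$$\|\psi_n\|_p\asymp n^{a(p)}(\log n)^{b(p)}\qquad(n\ge2).$$
The same holds for $e^{-itH}\psi_0$ and real $t\ge2$, if $H$ is a self-adjoint,
translation-invariant operator of finite range on $\ell^2(\Z^d;\C^q)$.
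\end{thm}

\begin{proof}
Here $\rho=1$ and $\|\psi_n\|_1\ge\|\psi_n\|_2=\|\psi_0\|_2$,
so~\eqref{eq:formula} applies.  In continuous time take $A(\xi)=e^{-iH(\xi)}$,
which is analytic and unitary.  The operators $e^{-isH}$ with $|s|\le1$ are
uniformly bounded on $\ell^p$, so the norms at times $t$ and $\lfloor t\rfloor$
are comparable.
\end{proof}

Likewise, Theorem~\ref{th:main} with $p=\infty$ shows that the norm of
$e^{-itH}$ from $\ell^1$ to $\ell^\infty$ is comparable to
$t^{-\mu}(\log t)^b$, with $\mu\ge0$ rational and $b\ge0$ an integer.  Thus
every discrete periodic Schr\"odinger operator has a rational dispersive
exponent.

\subsection{Fourier transforms of subanalytic measures}

The transfer theorem also applies to the Fourier transforms of measures on
hypersurfaces, which are the continuous counterparts of the integrals
in~\cite{BBBP}.  Let $X\subset\R^m$ be subanalytic, let $f$ be an integrable
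subanalytic function on $X$, and let $G:X\to\R^d$ be bounded and subanalytic.
Let $\sigma$ be the image of $f\,dx$ under $G$, so that
$$\hat\sigma(\xi)=\int_Xe^{-i\xi\cdot G(x)}f(x)\,dx .$$
Examples are surface measure on a compact analytic submanifold, and the
measures behind the singular integrals of Tarry's problem studied
in~\cite{BGZZ}.

\begin{thm}\label{th:fourier}
Suppose that $\sigma$ does not have a $C^\infty$ density on $\R^d$.  There is a
rational law $(a,b)$ such that, for each $p\in[1,\infty]$ and all large $R$,
$$\|\hat\sigma\|_{L^p(R\le|\xi|\le2R)}\asymp R^{a(p)}(\log R)^{b(p)} .$$
The set of $p\in[1,\infty)$ with $\hat\sigma\in L^p(\R^d)$ is empty, or all of
$[1,\infty)$, or an open interval $(p_0,\infty)$ with $p_0$ rational.
\end{thm}

\begin{proof}
Take $V=\{1<|v|<3/2\}$ and $c_n(v)=\hat\sigma(nv)$.  The generating function is
$\int_X(1-ze^{-iv\cdot G(x)})^{-1}f(x)\,dx$.  Since $v\cdot G$ is bounded, the
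sequence is admissible, as in Proposition~\ref{pr:adm}.  If
$\|c_n\|_{L^1(V)}$ decayed faster than every power of $n$, then
$|\xi|^j\hat\sigma$ would be integrable for all $j$, and $\sigma$ would have a
smooth density.  So Theorem~\ref{th:transfer} applies.

For large $R$, the shell $R\le|\xi|\le2R$ contains the sets $(n+l)V$ with
$n=\lceil R\rceil$ and $0\le l<J$.  It is also covered by two sets $nV$ with
$n\asymp R$.  The first assertion follows on adding $d/p$ to the first
exponent.

Because $b(p)\ge0$, summation over dyadic shells shows that for finite $p$ we
have $\hat\sigma\in L^p$ exactly when $a(p)<0$.  This set of $p$ is open in
$[1,\infty)$.  It is closed under increasing $p$, since $\hat\sigma$ is
bounded.  If it is neither empty nor everything, it equals $(p_0,\infty)$,
where $1/p_0$ is the zero of one of the nonconstant affine functions
in~\eqref{eq:law}.  Hence $p_0$ is rational.
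\end{proof}

\end{document}
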